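\documentclass[leqno,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Optimal Spanners of Additively Weighted Point Sets in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the size of a spanner of an additively weighted point set depends on the number of points, the spanning ratio and the dimension. The points are disjoint balls, and an edge is weighted by the gap between its two balls. For all $d\geq3$, $t\geq2$ and $n\geq t^{C}$, where $C$ is a constant, we show that the sparsest $t$-spanner of $n$ disjoint balls in $\R^d$ has
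\[
n\cdot\min\{n,t^d\}^{\Theta(1/t)}
\]
edges in the worst case. The constants in the exponent are absolute. The greedy spanner attains the upper bound in every norm. The lower bound holds for congruent Euclidean balls, even if Steiner vertices are allowed. In particular, a constant number of edges per ball can be guaranteed exactly when the spanning ratio is $\Omega(d\log d)$. In logarithmic dimension, $n^{1+\Omega(1/t)}$ edges are needed, as in general metric spaces, whereas about $n^{1+O(1/t^2)}$ edges suffice for unweighted points. We also show that the largest possible number of contacts per ball in a packing whose contact graph has girth greater than $g$ is $g^{\Theta(d/g)}$.
\end{abstract}

\section{Introduction}

Given a graph $G$ with non-negative edge weights, write $\delta_G$ for its shortest path distance. A \emph{$t$-spanner} of $G$ is a subgraph $H$ on the same vertices with $\delta_H\leq t\,\delta_G$, and the least such $t$ is the \emph{spanning ratio} of $H$. The basic question about spanners is how many edges are needed for a given spanning ratio. For arbitrary graphs on $n$ vertices, the answer is $n^{1+\Theta(1/t)}$~\cite{althofer}. The theory of geometric spanners~\cite{ns} asks how much better one can do when the weights come from geometry.

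Bose, Carmi and Couture~\cite{bcc} raised this question for additively weighted point sets. Each point $p_i$ carries a radius $r_i$, the resulting balls are disjoint, and the edge between two of them has weight $|p_ip_j|-r_i-r_j$. They showed that in the plane, the weights cost essentially nothing. Linear-size $(1+\epsilon)$-spanners still exist, and the Delaunay graph keeps its spanning ratio.

In this paper, we determine the trade-off between size and spanning ratio in every higher dimension, up to constant factors in the exponent. Our main result (Theorem~\ref{thm-main}) is that, for $d\geq3$, $t\geq2$ and $n\geq t^C$, the worst-case size of the sparsest $t$-spanner of $n$ disjoint balls in $\R^d$ is
\[
n\cdot\min\{n,t^d\}^{\Theta(1/t)}.
\]
None of the three parameters is treated as a constant. The formula covers spanners with exponentially many edges per ball, as well as spanners that have barely more edges than a tree. It shows that, outside the plane, weights do have a cost, even when they are all equal.

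\subsection{Motivations}

The classical cone-based spanners have a linear number of edges, but the constant is exponential in the dimension. For unweighted points, this can be avoided at a moderate price. Har-Peled, Indyk and Sidiropoulos~\cite{his} showed that $n$ points in a Euclidean space of any dimension have an $O(t)$-spanner with $n^{1+1/t^2}\log^{O(1)}n$ edges. The spanning ratio needed for near-linear size is thus $O(\sqrt{\log n})$, about the square root of what general metrics require.

It is natural to hope for the same saving when the nodes are regions, such as clusters of data or areas inside which communication is free. Our lower bound rules this out. Congruent balls in dimension $O(\log n/\log t)$ already need $n^{1+\Omega(1/t)}$ edges. Our upper bound says how much can still be saved below that dimension.

\subsection{Paper Organization}

Section~\ref{sec-related} discusses earlier work, and Section~\ref{sec-def} states the problem formally. In Section~\ref{sec-quotient}, we prove a lemma on quotients of graphs without short cycles. We use it in Section~\ref{sec-greedy} to bound the size of the greedy spanner. In Section~\ref{sec-contact}, we construct packings with many contacts and no short cycle of contacts. In Section~\ref{sec-lower}, we derive the matching lower bound from them. Section~\ref{sec-conclusion} lists open problems.

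\section{Related Work}\label{sec-related}

The two planar constructions of Bose \emph{et al.}~\cite{bcc} are a modified Yao graph and the Additively Weighted Delaunay graph. The latter has the same worst-case spanning ratio as the Delaunay triangulation of points, which is now known to lie between $1.5932$ and $1.5949$ (see Mo, Cheng and Ding~\cite{mo}). Gudmundsson \emph{et al.}~\cite{ghrw} studied spanners for more general zero-cost regions in the plane. Abam \emph{et al.}~\cite{abam} studied the model in which the weights are added to the distance instead of being subtracted from it. We know of no earlier work on how the size of a spanner of disjoint balls depends on the dimension.

For unweighted points in fixed dimension, the optimal size of a $(1+\epsilon)$-spanner is known~\cite{ls}. At the other extreme, Aronov \emph{et al.}~\cite{aronov} obtain spanning ratio $t$ with $n+O_d(n/t)$ edges for large $t$. In high dimension, the trade-off of~\cite{his} is essentially optimal if paths are restricted to two edges. Krauthgamer and Petruschka~\cite{kp} simplified that lower bound and discussed the difficulty of removing the restriction. Our lower bound concerns weighted points and places no restriction on paths.

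The greedy spanner is due to Alth\"ofer \emph{et al.}~\cite{althofer}, who bounded its size through its girth. Our analysis combines this with three other known ideas. First, few long greedy edges leave a small region, as in Le and Than~\cite{lt}. Second, shallow minors of low-density graphs are sparse, as in Har-Peled and Quanrud~\cite{hq}. Third, graphs of large girth have dense minors, as in Diestel and Rempel~\cite{dr} and K\"uhn and Osthus~\cite{ko}. We prove the versions that we need.

The average degree of contact graphs of ball packings was studied by Kuperberg and Schramm~\cite{ks} and Glazyrin~\cite{glazyrin}, and Alon~\cite{alon} used codes to build packings with many contacts. Our construction starts from the method of Ashikhmin, Barg and Vl\u{a}du\c{t}~\cite{abv} for building linear codes with exponentially many words of minimum weight. We pass to a coset, as in the locally dense codes of Dumer, Micciancio and Sudan~\cite{dms}, and remove short cycles by the deletion method of Erd\H{o}s~\cite{erdos}. The treatment of Steiner vertices follows the topological argument of Rabinovich and Raz~\cite{rr}.

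\section{Definitions and Notation}\label{sec-def}

The distance between two points $p$ and $q$ of $\R^d$ is written $|pq|$. It is Euclidean, except in Section~\ref{sec-greedy}, where any norm is allowed. Balls are closed and have positive radius.

\begin{definition}
A \emph{packing} is a finite set $P=\{B_1,\ldots,B_n\}$ of balls with pairwise disjoint interiors. If $B_i$ has center $p_i$ and radius $r_i$, then the \emph{additive distance} between $B_i$ and $B_j$ is
\[
\ell(B_i,B_j)=|p_ip_j|-r_i-r_j=\min\{|ab|:a\in B_i,\ b\in B_j\}.
\]
We denote by $K(P)$ the complete graph on $P$ with these edge lengths. A \emph{$t$-spanner of $P$} is a $t$-spanner of $K(P)$.
\end{definition}

The additive distance violates the triangle inequality, because crossing a ball is free. The metric $\delta_{K(P)}$ need not have bounded doubling dimension either, as is shown by one large ball surrounded by many small ones.

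\begin{problem}
Let $S(n,d,t)$ be the least integer $m$ such that every set of $n$ disjoint balls in $\R^d$ has a $t$-spanner with at most $m$ edges. Determine $S(n,d,t)$.
\end{problem}

Our lower bound applies to a wider class of graphs. A \emph{Steiner $t$-spanner} of $P$ is a finite connected graph $H$ with non-negative edge weights, whose vertex set contains $P$, and such that $\delta_{K(P)}\leq\delta_H\leq t\,\delta_{K(P)}$ on $P$. The extra vertices need not have any geometric meaning.

\begin{definition}
The \emph{contact graph} of a packing has the balls as vertices and the tangent pairs as edges. The \emph{density} of a non-empty graph is its number of edges divided by its number of vertices. Its \emph{girth} is the least number of edges in a cycle, and is infinite for a forest. The density and the girth of a packing are those of its contact graph.
\end{definition}

All constants hidden by $O$, $\Omega$ and $\Theta$ are absolute unless we say otherwise. We make no attempt to optimize them.

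\section{Girth and Quotient Graphs}\label{sec-quotient}

In a graph without short cycles, contracting small trees raises the density to a large power. We need a form of this fact that loses no constant factor, since our densities may be very close to $1$. In this section, distances count edges.

\begin{lemma}\label{lem-quotient}
Let $k\geq0$ be an integer, and let $G$ be a simple graph of density $a>1$ and girth greater than $8k+2$. Then, for some $N\geq1$, $G$ contains $N$ vertex-disjoint rooted trees of depth at most $2k$ such that at least $Na^{k+1}$ pairs of these trees are joined by an edge of $G$.
\end{lemma}

\begin{proof}
Among the subgraphs of density at least $a$, let $G'$ be one with the fewest vertices. Say it has $n'$ vertices and $m'$ edges. Every set $U$ of its vertices meets at least $a|U|$ of its edges. This is clear if $U$ contains all the vertices, and a smaller set violating it could be deleted.

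Fix a vertex $v$ of $G'$, and let $b_j$ be the number of vertices within distance $j$ of $v$ in $G'$. For $j<k$, the girth assumption implies that the edges meeting these $b_j$ vertices form a tree on $b_{j+1}$ vertices. Hence $b_{j+1}-1\geq ab_j$. Since $b_0=1$,
\[
b_k\geq\frac{a^{k+1}-1}{a-1}.
\]

Choose a maximal set of vertices of $G'$ at pairwise distance greater than $2k$, and let $N$ be its size. A simultaneous breadth-first search from these roots partitions the vertices of $G'$ into $N$ trees of depth at most $2k$. Each tree contains all vertices within distance $k$ of its root, so $(a-1)n'\geq N(a^{k+1}-1)$. The number of edges of $G'$ outside the trees is therefore
\[
m'-(n'-N)\geq(a-1)n'+N\geq Na^{k+1}.
\]
None of them has both endpoints in one tree, since this would close a cycle of at most $4k+1$ edges. No two of them join the same pair of trees, since this would close a cycle of at most $8k+2$ edges.
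\end{proof}

\section{The Additively Weighted Greedy Spanner}\label{sec-greedy}

In this section, $\R^d$ carries an arbitrary norm, $P$ is a packing of $n$ balls of that norm with arbitrary radii, and $t\geq2$.

\begin{definition}
The \emph{greedy $t$-spanner} $H$ of $P$ is built from the edgeless graph by examining the pairs of balls in non-decreasing order of additive distance. The pair $(A,B)$ becomes an edge if and only if the current graph has no path from $A$ to $B$ of length at most $t\,\ell(A,B)$.
\end{definition}

Clearly, $H$ is a $t$-spanner of $P$. Its girth is greater than $t+1$: the last edge of a shorter cycle would have been rejected, since it is at least as long as each of the other edges of the cycle. For every edge $(A,B)$ of $H$, fix points $a\in A$ and $b\in B$ with $|ab|=\ell(A,B)$. As in~\cite{bcc}, we call them the \emph{distance points} of the edge.

\begin{lemma}\label{lem-local}
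Let $s>0$ and $\rho\geq1$, and let $W$ be any ball of radius $\rho s$.
\begin{enumerate}
\item At most $(\rho+2)^d$ balls of $P$ of radius at least $s$ meet $W$.
\item At most $(625\rho)^d$ edges of $H$ of length at least $s$ have a distance point in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), shrink each such ball to radius $s$ by a homothety centered at one of its points in $W$. The shrunken balls have disjoint interiors and lie in a ball of radius $(\rho+2)s$. The claim follows by comparing volumes.

For (2), a maximal subset of $W$ with pairwise distances greater than $s/12$ has at most $(24\rho+1)^d$ points, again by volume. Thus $W$ can be partitioned into at most $(25\rho)^d$ cells of diameter at most $s/6$. In the same way, the unit sphere can be partitioned into at most $25^d$ cells of diameter at most $1/6$. Write the distance points of each edge under consideration as $a$ and $b=a+\lambda u$, where $a\in W$, $u$ is a unit vector and $\lambda\geq s$. It suffices to show that no two edges agree in both the cell of $a$ and the cell of $u$.

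Suppose that $(A,B)$ and $(A',B')$ do, where $a\in A$, $a'\in A'$, and $(A,B)$ was examined first. Then $\lambda\leq\lambda'$ and
\[
|aa'|\leq\frac{\lambda}{6},\qquad
|bb'|\leq|aa'|+\frac{\lambda}{6}+(\lambda'-\lambda)\leq\lambda'-\frac{2\lambda}{3}.
\]
Both quantities are less than $\lambda'$. So each of the pairs $(A,A')$ and $(B,B')$ either consists of a single ball or was examined before $(A',B')$. When $(A',B')$ was examined, the graph therefore contained a walk from $A'$ to $B'$, through $A$ and $B$, of length at most
\[
\frac{t\lambda}{6}+\lambda+t\Bigl(\lambda'-\frac{2\lambda}{3}\Bigr)
=t\lambda'+\Bigl(1-\frac t2\Bigr)\lambda\leq t\lambda'.
\]
Hence $(A',B')$ was rejected, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem-sparse}
Among any $N$ vertex-disjoint rooted trees of depth at most $2k$ in $H$, at most $N\bigl(2^{14}(k+1)\bigr)^d$ pairs are joined by an edge of $H$.
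\end{lemma}

\begin{proof}
Define the \emph{size} of a ball to be its radius, and the size of an edge to be its length. For a tree $T$, let $s(T)>0$ be the largest size of a ball or edge of $T$. Charge each joined pair to a tree of the pair with the smaller value of $s$.

Fix a tree $T$, put $s=s(T)$, and let $o$ be a point of one of its balls. A path in any of the trees has at most $4k$ edges and $4k+1$ balls. Hence all balls of $T$ lie within distance $(12k+2)s$ of $o$.

Let $\{T,T'\}$ be a pair charged to $T$, joined by an edge $e$. Starting from $T$, traverse $e$ and then follow the path in $T'$ to a ball or edge of size $s(T')\geq s$. The \emph{witness} of the pair is the first ball or edge of size at least $s$ met after leaving $T$. It may be $e$ itself. It is preceded by at most $4k+1$ edges and $4k+1$ balls, all of size less than $s$. Put
\[
\rho=(12k+2)+3(4k+1)=24k+5,
\]
and let $W$ be the ball of radius $\rho s$ around $o$. Then the witness is either a ball meeting $W$ or an edge with a distance point in $W$.

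The witness belongs to $T'$ or joins $T$ to $T'$, so it determines $T'$. By Lemma~\ref{lem-local}, the number of pairs charged to $T$ is at most
$(\rho+2)^d+(625\rho)^d\leq(627\rho)^d\leq\bigl(2^{14}(k+1)\bigr)^d$.
\end{proof}

\begin{theorem}\label{thm-upper}
For $t\geq2$, the greedy $t$-spanner of a packing of $n$ balls in a $d$-dimensional normed space has at most $n\cdot\min\{n,t^{15d}\}^{16/t}$ edges.
\end{theorem}

\begin{proof}
Let $a$ be the density of $H$. We may assume that $a>1$. Put $k=\lfloor(t-1)/8\rfloor$, so that $8k+2\leq t+1$ and $t/16\leq k+1\leq t$. Lemma~\ref{lem-quotient} gives $N$ trees with at least $Na^{k+1}$ joined pairs. There are at most $Nn$ pairs in all, so $a^{k+1}\leq n$. By Lemma~\ref{lem-sparse}, we also have $a^{k+1}\leq(2^{14}t)^d\leq t^{15d}$.
\end{proof}

\section{Contact Graphs of Large Girth}\label{sec-contact}

We now build packings of congruent balls in $\R^d$ with girth greater than $g$ and density $g^{\Omega(d/g)}$. The plan is to take a sparse random subset of a configuration with two properties. First, a ball should touch exponentially many others. Second, a random walk of $j$ steps along the contacts should close up with probability only $j^{-\Omega(d)}$.

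Codes provide the first property. They cannot provide the second, because a code over a fixed alphabet has only $2^{O(d)}$ words. Lattices leave room for a walk to spread out, but the existence of lattices with exponential kissing number is an open problem~\cite{lk}. We therefore append a small proportion of integer coordinates to a code, in such a way that every contact changes each of them by $\pm1$. The resulting configuration is not a packing. However, its overlaps are exponentially rarer than its contacts, so almost none survive the sampling.

We use the following facts about algebraic function fields over $\F_{256}$.
\begin{enumerate}
\item For every $i\geq1$, there is such a field with genus at most $16^i$ and at least $15\cdot16^i$ rational places (Garcia and Stichtenoth~\cite{gs}).
\item In genus $\gamma$, the number of divisor classes of a given degree is at most $(1+\sqrt{256})^{2\gamma}=289^\gamma$. This follows from the Hasse--Weil theorem~\cite[Chapter~5]{stichtenoth}.
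\item Every divisor class has a representative whose support avoids a given finite set of places. If $Q$ is a rational place, then the Riemann--Roch space $\mathcal L(E-eQ)$ has codimension at most $e$ in $\mathcal L(E)$~\cite[Chapter~1]{stichtenoth}.
\end{enumerate}
The first half of the next proof is the argument of~\cite{abv}. The \emph{weight} of a word is its number of non-zero symbols.

\begin{lemma}\label{lem-code}
Let $k$ be a power of $16$. There are a linear code $C_0\subseteq\F_{256}^{224k}$ and a coset $C_1$ of $C_0$ such that:
\begin{enumerate}
\item every non-zero word of $C_0$ has weight at least $114k$;
\item every word of $C_1$ has weight at least $112k$; and
\item at least $2^{64k}$ words of $C_1$ have weight exactly $112k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a function field of genus at most $16k$ with distinct rational places $Q,Q_1,\ldots,Q_{224k}$. There are $\binom{224k}{112k}\geq2^{224k}/(224k+1)\geq2^{216k}$ divisors $A$ that are sums of $112k$ distinct places $Q_j$. They fall into at most $289^{16k}\leq2^{131k}$ classes, so one class contains at least $2^{80k}$ of them. Let $E$ be a divisor of this class whose support contains no $Q_j$.

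Associate with $f\in\mathcal L(E)$ the word $(f(Q_1),\ldots,f(Q_{224k}))$. Since $E$ has degree $112k$, a non-zero $f$ vanishes at no more than $112k$ of these places. Its word thus has weight at least $112k$. Each of the divisors $A$ in the class of $E$ gives a function with divisor $A-E$. Its word vanishes exactly on $A$, so we obtain $2^{80k}$ distinct words of weight $112k$.

Let $C_0$ consist of the words of $\mathcal L(E-2kQ)$. This divisor has degree $110k$, which gives (1). The words of $\mathcal L(E)$ split into at most $256^{2k}=2^{16k}$ cosets of $C_0$, so one coset $C_1$ satisfies (3). By (1), $C_1\neq C_0$. Hence $C_1$ does not contain the zero word, which gives (2).
\end{proof}

\begin{proposition}\label{prop-dense}
Let $k$ be a power of $16$, and let $g\geq4$ be an integer such that $D=g^{k/(10g)}$ is at least $256$. Then there is a packing of at most $g^{900k}$ congruent balls in dimension $57345k$ with girth greater than $g$ and density at least $D^{1/4}$.
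\end{proposition}

\begin{proof}
Since $(\ln g)/g\leq1/e$, the hypothesis implies that $k\geq100$ and $D\leq2^k$.

\medskip\noindent\textbf{The configuration.}
Take $C_0$ and $C_1$ from Lemma~\ref{lem-code}, put $R=20g$, and let $Y=Y_0\cup Y_1$, where
\[
Y_0=C_0\times\{2,4,\ldots,2R\}^k,\qquad Y_1=C_1\times\{1,3,\ldots,2R-1\}^k.
\]
Then $|Y|\leq2\cdot256^{224k}(20g)^k\leq g^{900k}$. Represent the $256$ symbols by the vertices of a regular simplex with unit edges in $\R^{256}$. This places $Y$ in dimension $256\cdot224k+k=57345k$. The squared distance between $(c,y)$ and $(c',y')$ is the weight of $c-c'$ plus $|yy'|^2$. There are three kinds of pairs.
\begin{enumerate}
\item A point of $Y_0$ and a point of $Y_1$ have squared distance at least $113k$. Equality holds exactly when $c-c'$ has weight $112k$ and $y-y'\in\{-1,1\}^k$. Let $\Gamma$ be the bipartite graph on $Y$ formed by the pairs with equality.
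\item Two points on the same side with $c\neq c'$ have squared distance at least $114k$.
\item Two distinct points on the same side with $c=c'$ have $y-y'=2z$ for some $z\in\Z^k$. We say that they are in \emph{conflict} if their squared distance is at most $113k$.
\end{enumerate}
Any subset of $Y$ without conflicts is thus the set of centers of a packing of balls of diameter $\sqrt{113k}$. Its contact graph is the subgraph that it induces in $\Gamma$.

\medskip\noindent\textbf{Edges, conflicts and cycles.}
Let $M\geq2^{64k}$ be the number of words of weight $112k$ in $C_1$, and put $\Delta=2^kM$. Every degree in $\Gamma$ is at most $\Delta$. The number of edges of $\Gamma$ is
\begin{equation}\label{eq-edges}
|C_0|M(2R-1)^k=\frac{|Y|\Delta}{2}\Bigl(1-\frac1{40g}\Bigr)^k\geq\frac{|Y|\Delta}{2\sqrt D},
\end{equation}
because $(1-1/(40g))^k\geq e^{-k/(20g)}\geq D^{-1/2}$.

A conflict has $\sum_i z_i^2\leq29k$. So the number of points in conflict with a given point is at most
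\begin{equation}\label{eq-conflicts}
e^{29k}\Bigl(\sum_{x\in\Z}e^{-x^2}\Bigr)^k\leq e^{29k}2^k\leq2^{43k}\leq2^{-22k}\Delta.
\end{equation}

Now consider a closed walk of even length $j\geq4$ from a given point. It is determined by its first $j-1$ steps. Each step is specified by one of the $M$ words and by $k$ signs. In each integer coordinate, the first $j-1$ signs must add up to $\pm1$. The proportion of sign sequences with this property is $\pi_j=2^{1-j}\binom{j}{j/2}$.

We have $\pi_j\leq j^{-1/5}$ by induction. Indeed, $\pi_4=3/4\leq4^{-1/5}$, and with $x=1/(j+2)\leq1/6$,
\[
(\pi_{j+2}/\pi_j)^5=(1-x)^5\leq1-5x+10x^2\leq1-2x=j/(j+2).
\]
It follows that the number of cycles of length $j$ through a given point is at most
\begin{equation}\label{eq-cycles}
\Delta^{j-1}j^{-k/5}.
\end{equation}

\medskip\noindent\textbf{Sampling.}
Select each point of $Y$ independently with probability $p=D/\Delta$. By~(\ref{eq-edges}), the sample spans at least $p|Y|\sqrt D/2$ edges in expectation. Delete every sampled point that is in conflict with another sampled point, or that lies on a sampled cycle of length at most $g$. The number of edges lost is at most the sum of the degrees, in the sample, of the deleted points.

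Given that two points in conflict are sampled, each has expected degree at most $D$, since they are not adjacent in $\Gamma$. By~(\ref{eq-conflicts}), the expected loss due to conflicts is at most
\[
|Y|\cdot2^{-22k}\Delta\cdot p^2\cdot D=p|Y|\,2^{-22k}D^2\leq p|Y|/2.
\]
Given that a cycle of length $j$ is sampled, each of its points has expected degree at most $j+D\leq jD$. Also, $(\ln x)/x$ decreases for $x\geq4$, so $D^j\leq j^{k/10}$ for $4\leq j\leq g$. By~(\ref{eq-cycles}), the expected loss due to cycles is at most
\[
|Y|\sum_{j=4}^{g}\Delta^{j-1}j^{-k/5}\,p^j\,jD
\leq p|Y|\sum_{j\geq4}j^{1-k/10}\leq p|Y|/2.
\]

Let $n$ and $m$ be the numbers of remaining points and edges. Since $D^{1/4}\geq4$,
\[
\mathbb E[m]\geq p|Y|\bigl(\sqrt D/2-1\bigr)>p|Y|D^{1/4}\geq D^{1/4}\,\mathbb E[n].
\]
So $m>D^{1/4}n$ for some outcome, and this outcome gives the required packing.
\end{proof}

Proposition~\ref{prop-dense} applies as long as the girth is $O(d\log d)$, with a small enough constant. The next two lemmas handle larger girth.

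\begin{lemma}\label{lem-subdivide}
Let $G$ be the contact graph of a packing of congruent balls in $\R^d$, and suppose that $G$ has no triangle. For every integer $L\geq2$, the graph obtained by replacing each edge of $G$ with a path of $L$ edges is also the contact graph of a packing of congruent balls in $\R^d$.
\end{lemma}

\begin{proof}
Scale the packing so that the balls have diameter $L$, and draw the edges as segments between the centers. Mark the centers, and mark points at unit spacing along each segment. We show that two marked points $x$ and $y$ that are not on a common segment satisfy $|xy|>1$. Balls of unit diameter around the marked points then form the required packing.

Suppose first that $x$ and $y$ lie on segments $ab$ and $ab'$, at distances $i,j\geq1$ from $a$. Since $G$ has no triangle, $|bb'|>L$, so the angle at $a$ exceeds $\pi/3$. Hence $|xy|^2>i^2+j^2-ij\geq1$.

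Otherwise, $x$ and $y$ lie on segments without a common endpoint, where an isolated center counts as a degenerate segment. Let $U$ and $V$ be independent random endpoints of these segments, with means $x$ and $y$. Then
\[
|xy|^2=\mathbb E|UV|^2-\mathbb E|Ux|^2-\mathbb E|Vy|^2\geq L^2-\frac{L^2}4-\frac{L^2}4>1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-grid}
Let $\kappa\geq1$ and $R\geq8$ be integers. There is a packing of at most $19\kappa R^{\kappa+1}$ congruent balls in $\R^{2\kappa+1}$ with girth greater than $\kappa^2R\log_8R$ and density at least $1+1/(19\kappa R)$.
\end{lemma}

\begin{proof}
Let $I=\{1,\ldots,R\}^\kappa$, $N=|I|$ and $L=\kappa R$. There is a bipartite graph $F$ between two copies of $I$ with exactly $3N$ edges and girth greater than $\log_8N$. To see this, choose each edge with probability $8/N$. The expected number of edges is $8N$, and the expected number of cycles of length at most $\log_8N$ is at most $\sum_{1\leq j\leq\log_8N}8^j\leq2N$. For some outcome, at least $6N$ edges are left after one edge is deleted from each such cycle. Keep $3N$ of them.

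We route $F$ in the grid $\Z^\kappa\times\Z^\kappa\times\Z$ by the usual crossbar layout. For each edge $uv$ of $F$, take the vertical path from $(u,v,0)$ to $(u,v,L)$. For each left vertex $u$, take a non-empty tree in $\{u\}\times I\times\{0\}$ that contains the lower ends of its vertical paths. For each right vertex $v$, do the same with the upper ends in $I\times\{v\}\times\{L\}$. These $2N$ trees are disjoint. The grid on $I$ has diameter less than $L$, so the tree of a vertex of degree $j$ needs at most $1+j(L-1)$ vertices.

The resulting graph has at most $2N+9N(L-1)\leq9NL$ vertices. Like $F$, it has $N$ more edges than vertices. The vertical paths on any of its cycles form a closed trail in $F$, so its girth exceeds $L\log_8N=\kappa^2R\log_8R$.

Now double all coordinates and add the midpoint of every edge. The new graph has at most $19NL$ vertices, and still has $N$ more edges than vertices. An old vertex has only even coordinates, and a midpoint has exactly one odd coordinate. Two of these integer points are therefore at distance $1$ only if one is the midpoint of an edge and the other is an endpoint of that edge. So the new graph is the contact graph of the balls of unit diameter around its vertices.
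\end{proof}

\begin{theorem}\label{thm-contact}
There are constants $c_1>0$ and $c_2\geq1$ such that, for all integers $d\geq3$ and $g\geq4$, there is a packing of at most $g^{c_2d}$ congruent balls in $\R^d$ with girth greater than $g$ and density at least $g^{c_1d/g}$.
\end{theorem}

\begin{proof}
A packing in a lower dimension gives one in $\R^d$ with the same centers and radii. We also use the inequality $1+x\geq e^{x/2}$ for $0\leq x\leq1$. There are three cases.

\medskip\noindent\textbf{Case 1: $g\geq d^4$.}
Apply Lemma~\ref{lem-grid} with $\kappa=\lfloor(d-1)/2\rfloor\geq d/4$ and $R=\lceil32g/(\kappa^2\ln g)\rceil$. Since $\kappa^2\leq\sqrt g$ and $\ln g\leq4g^{1/4}$, we have $R\geq8g^{1/4}$. Hence $\kappa^2R\log_8R\geq32g/(4\ln8)\geq g$. Also $R\leq64g/(\kappa^2\ln g)$. So the density is at least $1+\Omega(d\ln g/g)$, and the number of balls is $g^{O(d)}$.

\medskip\noindent\textbf{Case 2: $g<d^4$, and $d$ exceeds a large absolute constant.}
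Let $k$ be the largest power of $16$ with $57345k\leq d$, so that $k\geq d/10^6$. Put $g_0=\lfloor(k\ln k)/100\rfloor$. Since $d$ is large, $g_0\geq k\geq4$, and hence $g_0^{k/(10g_0)}\geq e^{10}>256$. If $g\leq g_0$, then also $g^{k/(10g)}>256$, and Proposition~\ref{prop-dense} gives the result.

If $g>g_0$, apply Proposition~\ref{prop-dense} with $g_0$. This gives $n$ balls with $m\geq2n$ contacts. Apply Lemma~\ref{lem-subdivide} with $L=\lceil g/g_0\rceil\leq2g/g_0$. The new packing has girth greater than $g$ and at most $Lm\leq g^{O(d)}$ balls. Its density is
\[
\frac{Lm}{n+(L-1)m}\geq1+\frac1{2L}\geq1+\frac{g_0}{4g}.
\]
This suffices, because $g_0=\Omega(d\ln d)$ and $\ln g<4\ln d$.

\medskip\noindent\textbf{Case 3: the remaining pairs $(d,g)$.}
There are finitely many. For each, Case~1 applied to $d^4$ gives a packing of girth greater than $g$ and density greater than $1$. It is enough to decrease $c_1$ and increase $c_2$.
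\end{proof}

\section{Spanners of Congruent Balls}\label{sec-lower}

We turn a packing into a hard instance by shrinking its balls very slightly. The \emph{cycle rank} of a graph is the dimension of its cycle space over $\F_2$. It equals the number of edges, minus the number of vertices, plus the number of components.

\begin{lemma}\label{lem-force}
Let $G$ be the contact graph of a packing, and let $t\geq2$. Let $P$ be obtained by decreasing all radii by the same sufficiently small positive amount.
\begin{enumerate}
\item If $G$ has girth greater than $t+1$, then every $t$-spanner of $P$ contains $G$.
\item If $G$ has girth greater than $10t+1$, then the cycle rank of every Steiner $t$-spanner of $P$ is at least that of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
All formerly tangent pairs have the same additive distance in $P$. Rescale so that this distance is $1$. If the decrease is small enough, every other pair then has additive distance at least $4t$. Thus $\delta_{K(P)}\geq\min\{\delta_G,4t\}$, where $\delta_G$ counts edges.

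For (1), a path of length at most $t$ between the endpoints of an edge of $G$ consists of at most $t$ edges of $G$. By the girth assumption, it is the edge itself.

For (2), let $H$ be a Steiner $t$-spanner. Subdividing edges does not change the cycle rank, so we may assume that all its edges have weight at most $1$. For each edge $uv$ of $G$, fix a path $\phi(uv)$ from $u$ to $v$ in $H$ of length at most $t$. Let $H'$ be the union of these paths.

For a vertex $x$ of $H'$, let $f(x)$ be an element of $P$ closest to $x$ in $H$. Then $\delta_H(x,f(x))\leq t$, and $f$ is the identity on $P$. If $xy$ is an edge of $H'$, then $\delta_H(f(x),f(y))\leq2t+1\leq3t$, and hence $\delta_G(f(x),f(y))\leq3t$. Let $\psi(xy)$ be a shortest path from $f(x)$ to $f(y)$ in $G$. Extend $\phi$ and $\psi$ to linear maps between the edge spaces over $\F_2$.

Every vertex $x$ of $\phi(uv)$ has $\delta_H(u,f(x))\leq2t$, and hence $\delta_G(u,f(x))\leq2t$. So $\psi$ turns $\phi(uv)$ into a walk from $u$ to $v$ that stays within distance $5t$ of $u$ in $G$. The vertices within this distance induce a tree. Modulo $2$, the walk is therefore the single edge $uv$. Thus $\psi\circ\phi$ is the identity, and $\phi$ is injective. Since $\phi$ maps the cycle space of $G$ into that of $H$, the claim follows.
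\end{proof}

\begin{theorem}\label{thm-main}
There are absolute constants $c,C>0$ such that, for all $d\geq3$, $t\geq2$ and $n\geq t^C$,
\[
n\cdot\min\{n,t^d\}^{c/t}\ \leq\ S(n,d,t)\ \leq\ n\cdot\min\{n,t^d\}^{C/t}.
\]
The upper bound is attained by the greedy spanner, in every norm. The lower bound holds for congruent balls, and also for Steiner $t$-spanners.
\end{theorem}

\begin{proof}
Let $C=\max\{240,15c_2\}$. The upper bound follows from Theorem~\ref{thm-upper}.

For the lower bound, put $g=\lfloor10t\rfloor+1$, so that $t\leq g\leq11t\leq t^5$. Let
\[
d'=\min\Bigl\{d,\Bigl\lfloor\frac{\ln n}{c_2\ln g}\Bigr\rfloor\Bigr\}.
\]
Since $n\geq g^{3c_2}$, we have $d'\geq3$ and $g^{d'}\geq\min\{n,t^d\}^{1/(2c_2)}$. Theorem~\ref{thm-contact} gives a packing of $n_0\leq n$ congruent balls in $\R^{d'}$ with girth greater than $g$ and density $a\geq g^{c_1d'/g}$.

Place $q=\lfloor n/n_0\rfloor\geq n/(2n_0)$ copies of it far apart in $\R^d$, and add isolated balls of the same radius until there are $n$ balls. The contact graph has girth at least $g+1>10t+1$ and cycle rank at least $q((a-1)n_0+1)$. Shrink the balls as in Lemma~\ref{lem-force}. A Steiner $t$-spanner of the resulting disjoint balls is connected and has at least $n$ vertices. By part (2) of that lemma, its number of edges is at least
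\[
n-1+q\bigl((a-1)n_0+1\bigr)\geq n\,\frac{1+a}{2}\geq n\sqrt a .
\]
This proves the theorem with $c=c_1/(44c_2)$.
\end{proof}

\begin{corollary}\label{cor-regimes}
The following hold for disjoint balls in $\R^d$.
\begin{enumerate}
\item For fixed $t\geq2$, the worst-case number of edges per ball in a sparsest $t$-spanner is exponential in $d$.
\item For fixed $A\geq2$, the spanning ratio that can be guaranteed with at most $A$ edges per ball is $\Theta_A(d\log d)$ as $d\to\infty$.
\item For $t\geq2$ and $n\geq t^C$, there are $n$ congruent balls in dimension $O(\log n/\log t)$ all of whose $t$-spanners have $n^{1+\Omega(1/t)}$ edges.
\item For fixed $d\geq3$, large $t$ and $n\geq\max\{t^C,t^d\}$, we have $S(n,d,t)=n+\Theta_d(n\log t/t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{thm-upper} and~\ref{thm-main}, the supremum of $S(n,d,t)/n$ over $n$ is $\exp(\Theta(d\ln t/t))$, and this order is reached as soon as $n\geq\max\{t^C,t^d\}$. This gives (1), (2) and (4). For (3), take $d=\lceil\ln n/\ln t\rceil$.
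\end{proof}

Parts (3) and (4) separate balls from points, by the upper bounds of~\cite{his} and~\cite{aronov} respectively. Part (4) also explains the hypothesis $d\geq3$. In the plane, the Additively Weighted Delaunay graph is a planar $2.42$-spanner~\cite{bcc}. For large $t$, its greedy $(t/2.42)$-spanner is a planar graph of girth $\Omega(t)$. By Euler's formula, it has only $n+O(n/t)$ edges.

Euler's formula likewise bounds the density of a planar packing of girth greater than $g$ by $1+O(1/g)$. Our results give the counterpart of this bound in every higher dimension.

\begin{corollary}
For integers $d\geq3$ and $g\geq3$, the supremum of the densities of packings in $\R^d$ with girth greater than $g$ is $g^{\Theta(d/g)}$. This holds both for congruent balls and for arbitrary radii.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm-contact}, applied to $\max\{g,4\}$. The upper bound follows from Theorem~\ref{thm-upper} and Lemma~\ref{lem-force}(1) with $t=g-1$.
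\end{proof}

\section{Conclusion}\label{sec-conclusion}

We showed that, for $d\geq3$, $t\geq2$ and $n\geq t^C$, the sparsest $t$-spanner of $n$ disjoint balls in $\R^d$ has $n\cdot\min\{n,t^d\}^{\Theta(1/t)}$ edges in the worst case, and that the greedy spanner meets this bound. The constants in the exponent are far apart, and it would be interesting to bring them closer. Our lower bound relies on gaps that are much smaller than the radii. It therefore does not decide whether the trade-off of~\cite{his} is optimal for unweighted points. We also do not know whether the lower bound holds in every norm, or whether the upper bound keeps the same dependence on $d$ and $t$ when the balls may overlap.

\begin{thebibliography}{99}

\bibitem{abam} M.~A. Abam, M.~de Berg, M.~Farshi, J.~Gudmundsson and M.~Smid. Geometric spanners for weighted point sets. \emph{Algorithmica} 61, 2011.

\bibitem{alon} N.~Alon. Packings with large minimum kissing numbers. \emph{Discrete Math.} 175, 1997.

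\bibitem{althofer} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{aronov} B.~Aronov, M.~de Berg, O.~Cheong, J.~Gudmundsson, H.~Haverkort, M.~Smid and A.~Vigneron. Sparse geometric graphs with small dilation. \emph{Comput. Geom.} 40, 2008.

\bibitem{abv} A.~Ashikhmin, A.~Barg and S.~Vl\u{a}du\c{t}. Linear codes with exponentially many light vectors. \emph{J. Combin. Theory Ser. A} 96, 2001.

\bibitem{bcc} P.~Bose, P.~Carmi and M.~Couture. Spanners of additively weighted point sets. arXiv:0801.4013, 2008.

\bibitem{dr} R.~Diestel and C.~Rempel. Dense minors in graphs of large girth. \emph{Combinatorica} 25, 2005.

\bibitem{dms} I.~Dumer, D.~Micciancio and M.~Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inform. Theory} 49, 2003.

\bibitem{erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11, 1959.

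\bibitem{gs} A.~Garcia and H.~Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory} 61, 1996.

\bibitem{glazyrin} A.~Glazyrin. Contact graphs of ball packings. arXiv:1707.02526, 2017.

\bibitem{ghrw} J.~Gudmundsson, Z.~Huang, A.~van Renssen and S.~Wong. Spanner for the $0/1/\infty$ weighted region problem. arXiv:2407.01951, 2024.

\bibitem{his} S.~Har-Peled, P.~Indyk and A.~Sidiropoulos. Euclidean spanners in high dimensions. In \emph{Proc. SODA}, 2013.

\bibitem{hq} S.~Har-Peled and K.~Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46, 2017.

\bibitem{kp} R.~Krauthgamer and N.~Petruschka. Towards lower bounds for geometric spanners in high dimension. arXiv:2608.08706, 2026.

\bibitem{ko} D.~K\"uhn and D.~Osthus. Minors in graphs of large girth. \emph{Random Structures Algorithms} 22, 2003.

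\bibitem{ks} G.~Kuperberg and O.~Schramm. Average kissing numbers for non-congruent sphere packings. \emph{Math. Res. Lett.} 1, 1994.

\bibitem{lk} T.~Laarhoven and S.~D. Kominers. A lattice family with kissing numbers $\tau(\mathcal L_n)\geq e^{2\sqrt n}$. arXiv:2609.13608, 2026.

\bibitem{ls} H.~Le and S.~Solomon. Truly optimal Euclidean spanners. arXiv:1904.12042, 2019.

\bibitem{lt} H.~Le and C.~Than. Greedy spanners in Euclidean spaces admit sublinear separators. arXiv:2107.06490, 2021.

\bibitem{mo} G.~Mo, K.~Cheng and H.~Ding. The stretch factor of planar Delaunay triangulations is nearly determined. arXiv:2609.07979, 2026.

\bibitem{ns} G.~Narasimhan and M.~Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{rr} Y.~Rabinovich and R.~Raz. Lower bounds on the distortion of embedding finite metric spaces in graphs. \emph{Discrete Comput. Geom.} 19, 1998.

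\bibitem{stichtenoth} H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}, second edition. Springer, 2009.

\end{thebibliography}

\end{document}
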